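\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Commutative Toeplitz Algebras on a Single Bergman Space:\\
Rigidity and Confocal Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
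We classify the sufficiently rich self-adjoint algebras of bounded symbols whose Toeplitz operators commute on one fixed weighted Bergman space over the unit ball. In dimension at least two, and on the disk with a nonzero weight parameter, the symbols must be invariant under a maximal abelian group of automorphisms. Commutativity for one weight then implies commutativity for all weights. The unweighted Bergman space of the disk is the only exception. There the maximal algebras correspond to pairs of points of the closed disk, and the symbols are constant on the hyperbolic conics with these points as foci. Besides the three classical pencils, this gives confocal ellipses and parabolas, which have no continuous symmetry.
\end{abstract}

\section{Introduction}

Fix $\lambda>-1$ and let $\cA^2_\lambda(\bB^n)$ be the space of holomorphic functions in $L^2(\bB^n,v_\lambda)$, where $\bB^n$ is the unit ball of $\bC^n$ and $dv_\lambda=c_\lambda(1-|z|^2)^\lambda dV$. The Toeplitz operator $T_a$ is the compression to this space of multiplication by $a\in L^\infty(\bB^n)$. For a set $\cS$ of symbols, let $\cT_\lambda(\cS)$ be the $C^*$-algebra generated by the operators $T_a$, $a\in\cS$. A basic problem is to decide when $\cT_\lambda(\cS)$ is commutative.

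Symmetry gives sufficient conditions. Quiroga-Barranco and Vasilevski \cite{QV1,QV2} proved commutativity when the symbols are invariant under a maximal abelian group of automorphisms, and Dawson, \'Olafsson and Quiroga-Barranco \cite{DOQ} extended this to multiplicity-free actions. Much of the structure theory of commutative Toeplitz algebras is built on these examples, including the recent Gelfand theory of Rodriguez Rodriguez \cite{RR}.

In the converse direction, Grudsky, Quiroga-Barranco and Vasilevski \cite{GQV} considered rich linear spaces of smooth symbols on the disk. They showed that commutativity for \emph{every} $\lambda$ forces invariance under an elliptic, parabolic or hyperbolic one-parameter group; see also \cite{V}. In higher dimensions, Quiroga-Barranco \cite{Q} obtained a Lagrangian foliation from commutativity for every weight. Both proofs use Berezin quantization as $\lambda\to\infty$. They give no information about a fixed space, such as the classical Bergman space.

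Here we solve the converse problem for a single, arbitrary weight. We take $\cS$ to be a \emph{symbol algebra}, that is, a unital subalgebra of $L^\infty(\bB^n)$ closed under conjugation. Every class of group-invariant symbols is of this kind. Some such hypothesis is needed, since one real symbol always generates a commutative $C^*$-algebra. We also ask that $\cS$ be \emph{rich}: it must contain $n$ suitably regular real functions, while its other elements need only be measurable. The precise conditions open Sections~\ref{sec:ball} and~\ref{sec:disk}. For $n\ge2$ it is enough to have $n$ real-analytic symbols that extend smoothly across one boundary point with independent differentials. For $n=1$ it is enough to have one nonconstant symbol that is smooth on the closed disk and has connected level sets. These hypotheses differ from those of \cite{GQV}, and we do not classify the sets of symbols that fail them.

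Our first main result, Theorem~\ref{thm:ball}, concerns $n\ge2$. For a rich symbol algebra and any one $\lambda>-1$,
\[
\cT_\lambda(\cS)\text{ is commutative}
\iff
\cS\subset L^\infty(\bB^n)^G
\]
for some maximal abelian group $G$. In particular, commutativity does not depend on the weight.

Our second main result, Theorem~\ref{thm:disk}, concerns the disk $\bD$. The same equivalence holds for every $\lambda\ne0$, and it is false for $\lambda=0$. To describe what happens instead, let $d_p$ be the hyperbolic distance to $p$ if $p\in\bD$, and the Busemann function of $p$ if $p\in\bT=\partial\bD$. Let $\cS_{p,q}$ consist of the bounded measurable functions that are constant on the connected components of the level sets of $d_p+d_q$. For a rich symbol algebra,
\[
\cT_0(\cS)\text{ is commutative}
\iff
\cS\subset\cS_{p,q}\text{ for some }p,q\in\overline\bD .
\]
There are five types.
\begin{center}
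\begin{tabular}{lll}
foci & level curves & commutative for\\ \hline
$p=q\in\bD$ & circles & all $\lambda$\\
$p=q\in\bT$ & horocycles & all $\lambda$\\
$p\ne q$, both in $\bT$ & equidistants of a geodesic & all $\lambda$\\
$p\ne q$, both in $\bD$ & confocal ellipses & $\lambda=0$ only\\
$p\in\bD$, $q\in\bT$ & confocal parabolas & $\lambda=0$ only
\end{tabular}
\end{center}
For instance, the characteristic functions of the Stolz regions $\{|1-z|<C(1-|z|)\}$ define commuting Toeplitz operators on the unweighted Bergman space.

The commutativity for ellipses has a classical source. After a conformal map, it is the orthogonality of Chebyshev polynomials on all members of a Euclidean confocal family; see Walsh \cite{W} and Nehari \cite{Ne}. Szeg\H o \cite{Sz} classified the systems of polynomials that are orthogonal on a whole family of closed curves, and his theorem is the closest predecessor of the case $\lambda=0$ of Theorem~\ref{thm:disk}. In our problem the curves need not be closed, the spectrum may be continuous, and eigenfunctions are not assumed to be polynomials. We have not found the last two rows of the table in the literature on Toeplitz algebras.

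The main idea is that a symbol algebra supplies its own small parameter. Commutativity persists when $v_\lambda$ is multiplied by a positive invertible symbol from $\cS$, so the measure can be concentrated near one level set. Testing on holomorphic peak functions then yields commuting differential operators along the level sets.

Section~\ref{sec:prelim} recalls the classical examples, and Section~\ref{sec:local} carries out the argument just described. Section~\ref{sec:ball} combines it with scaling at the boundary to treat the ball. Section~\ref{sec:disk} treats the disk, where the unweighted case needs a global argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symbol algebras}

We use three standard facts. The map $a\mapsto T_a$ is injective. Bounded pointwise convergence of a sequence of symbols implies strong convergence of the operators. Automorphisms of $\bB^n$ induce unitary operators that transform symbols by composition, and so does the Cayley transform onto the Siegel domain
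\[
D_n=\{(z',z_n)\colon \im z_n>|z'|^2\}
\]
with the weight $(\im z_n-|z'|^2)^\lambda$.

We call a bounded Borel map $F\colon\bB^n\to\bR^n$ \emph{commuting} if the operators $T_{\phi\circ F}$, with $\phi$ bounded and Borel, commute on $\cA^2_\lambda(\bB^n)$. Commutativity of $\cT_\lambda(\cS)$ is preserved when a symbol algebra $\cS$ is closed under bounded pointwise limits of sequences. In proving necessary conditions we may therefore assume that $\cS$ contains all $\phi\circ F$ whenever it contains the components of $F$.

\subsection{Maximal abelian groups}

By a maximal abelian group we mean a maximal connected abelian subgroup of $\operatorname{Aut}(\bB^n)$. There are $n+2$ conjugacy classes, all of dimension $n$; see \cite{ORWZ,QV2} or the list in \cite{QS}. Each acts by real translations in suitable holomorphic coordinates $w=x+iy$, defined off some coordinate hyperplanes.
\begin{itemize}
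\item On $\bB^n$, put $z_j=e^{iw_j}$ and $r(y)=1-\sum_j e^{-2y_j}$.
\item On $D_n$, for $0\le k<n$, put $z_j=e^{iw_j}$ for $j\le k$, $z_j=w_j$ for $k<j<n$, and $z_n=w_n+i\sum_{k<j<n}w_j^2$. Put
$r(y)=y_n-\sum_{j\le k}e^{-2y_j}-2\sum_{k<j<n}y_j^2$.
\item On $D_n$, put $z_j=e^{iw_j+w_n/2}$ for $j<n$ and $z_n=e^{w_n}$, where $0<y_n<\pi$. Put $r(y)=\sin y_n-\sum_{j<n}e^{-2y_j}$.
\end{itemize}
In each case $x$ ranges over a product $\bG$ of circles and lines, and $y$ ranges over the strictly convex domain $\cY=\{r>0\}$.

Multiplication by a nonvanishing holomorphic factor identifies the Bergman space with the holomorphic functions in $L^2(\bG+i\cY,r^\lambda dx\,dy)$. These are the functions
\[
g(w)=\int_{\widehat\bG}\widehat g(\xi)e^{i\xi\cdot w}d\xi
\quad\text{with}\quad
\int|\widehat g|^2N\,d\xi<\infty,
\quad
N(\xi)=\int_\cY e^{-2\xi\cdot y}r^\lambda dy.
\]
We call the support of $\widehat g$ the spectrum of $g$. If $a=a(y)$, then $T_a$ multiplies $\widehat g$ by
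\begin{equation}\label{eq:gamma}
\gamma_a(\xi)=\int_\cY a\,d\nu_\xi,
\qquad d\nu_\xi=N(\xi)^{-1}e^{-2\xi\cdot y}r^\lambda dy .
\end{equation}
This is the diagonalization of \cite{QV1}. It shows that invariant symbols give commuting operators for every $\lambda$.

\begin{lem}\label{lem:band}
Let $V\subset\cY$ be open and nonempty. If $a\in L^\infty$ and $T_a$ commutes with $T_b$ for all bounded $b=b(y)$ supported in $V$, then $a=a(y)$.
\end{lem}
\begin{proof}
The restriction of $\nu_\xi$ to $V$ determines $\xi$. Hence countably many $\gamma_b$ separate the points of $\{N<\infty\}$, and the von Neumann algebra they generate contains all Fourier multipliers. Thus $T_a$ commutes with real translations, and $a$ is invariant by injectivity of $a\mapsto T_a$.
\end{proof}

\section{Local rigidity for a fixed weight}\label{sec:local}

In this section $n\ge1$ and $F$ is a commuting map. We work in an open set where $F$ is smooth and
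\begin{equation}\label{eq:real}
\partial F_1\wedge\dots\wedge\partial F_n\ne0 .
\end{equation}
There the level sets of $F$ are totally real manifolds of dimension $n$. We use local coordinates $(s,t)\in\bR^n\times\bR^n$ with $t=F$.

\subsection{Exposed points}

A point $p$ is \emph{exposed} by a holomorphic polynomial $h$ if the following hold.
\begin{enumerate}
\item[(E1)] On the level set through $p$, the function $\re h$ has a nondegenerate local maximum at $p$.
\item[(E2)] For each neighborhood $V$ of $p$ there is $\delta>0$ such that $\re h(z)\le\re h(p)-\delta$ whenever $z\in\bB^n\setminus V$ and $|F(z)-F(p)|\le\delta$.
\end{enumerate}
Then $d_sh(p)=i\xi$ with $\xi\in\bR^n$.

This property is stable. Let $(p',\xi')$ be close to $(p,\xi)$. By total reality, we can add a small complex-linear function to $h$ to obtain $h'$ with $d_sh'(p')=i\xi'$. In a small fixed coordinate box, $\re h'$ remains strictly concave in $s$. Outside the box, (E2) persists with a smaller $\delta$. Hence $h'$ exposes $p'$.

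\subsection{Commuting differential operators}

Let $Z_1,\dots,Z_n$ be the vector fields of type $(1,0)$ with $Z_jF_k=\delta_{jk}$. They commute, because $[Z_j,Z_k]$ has type $(1,0)$ and annihilates $F$. The fields $X_j=Z_j-\overline Z_j$ form a frame for the complexified tangent spaces of the level sets. Since $[\overline Z_k,Z_j]$ annihilates $F$, we can write
\begin{equation}\label{eq:c}
[\overline Z_k,Z_j]=[\overline Z_k,X_j]=\sum_l c^l_{kj}X_l .
\end{equation}
Put $D_j=Z_j+\dv Z_j$, where the divergence is taken with respect to $v_\lambda$. Define
\begin{equation}\label{eq:B}
B_j=X_j+\dv Z_j,\quad
C_{kj}=\sum_lc^l_{kj}X_l+\overline Z_k(\dv Z_j),\quad
B_{kj}=B_kB_j+C_{kj}.
\end{equation}
These operators differentiate only along level sets.

Let $\alpha,\beta$ denote words of length at most two in $1,\dots,n$, and put $B_\emptyset=D_\emptyset=1$ and $D_{kj}=D_kD_j$. Since $D_k=B_k+\overline Z_k$ and $C_{kj}=[\overline Z_k,B_j]$, we have
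\begin{equation}\label{eq:DB}
D_\alpha g=B_\alpha g\qquad\text{for holomorphic }g.
\end{equation}

\begin{lem}\label{lem:key}
Near an exposed point, the operators $B_\alpha$ commute with one another.
\end{lem}
\begin{proof}
Let $h$ expose $p$, and normalize $s(p)=t(p)=0$ and $h(p)=0$. Choose a coordinate box in which $\re h\le C|t|-c|s|^2$. Let $\vartheta$ be a real cutoff function supported in the box and equal to $1$ near $p$. For large $k$ put
\[
g=e^{kh},\qquad \varepsilon=e^{-\sqrt k},\qquad
\phi(t)=\varepsilon^{-n}\exp\bigl(-\sqrt{1+|t|^2/\varepsilon^2}\bigr),
\]
and $b_\alpha=(-1)^{|\alpha|}(\partial_\alpha\phi/\phi)\circ F$. The functions $b_\alpha$ are real and $O(\varepsilon^{-2})$. In this proof, norms and inner products refer to $L^2(\phi(F)\,dv_\lambda)$, and $P$ is the orthogonal projection of this space onto its holomorphic functions. The sign $\equiv$ means equality up to $O(k^{-M})$ for every $M$.

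For each $k$ the weight $\phi(F)$ is bounded above and below. On holomorphic functions, the operator $f\mapsto P(b_\alpha f)$ equals $T_{\phi(F)}^{-1}T_{b_\alpha\phi(F)}$. These operators commute because $F$ is commuting, and they are self-adjoint for the new inner product. Hence
\begin{equation}\label{eq:imag}
\im\langle P(b_\alpha g),P(b_\beta g)\rangle=0 .
\end{equation}

We now compute $P(b_\alpha g)$. By (E2), outside any fixed neighborhood of $p$,
\[
|g|^2\phi(F)\le\varepsilon^{-n}\max\bigl(e^{-2\delta k},e^{Ck-\delta/\varepsilon}\bigr)=O(e^{-\delta k}).
\]
All errors caused by the cutoff are therefore negligible. If $f$ is holomorphic, then $Z_j\overline f=0$, and integration by parts gives
$\langle b_\alpha\vartheta g,f\rangle=\langle D_\alpha(\vartheta g),f\rangle$.
By \eqref{eq:DB}, it follows that $P(b_\alpha g)\equiv P(\vartheta B_\alpha g)$.

The quotient $B_\alpha g/g$ is a polynomial in $k$ with smooth coefficients. The level set $L=\{t=0\}$ is totally real. So for any $M$, each coefficient equals a holomorphic polynomial up to $O(|t|+|s|^M)$. Since $k\varepsilon\to0$,
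\[
\iint(|t|+|s|^M)^2e^{2k(C|t|-c|s|^2)}\phi(t)\,ds\,dt=O(\varepsilon^2+k^{-M}).
\]
Thus $\vartheta B_\alpha g$ lies at negligible distance from the holomorphic functions, and
\[
P(b_\alpha g)\equiv\vartheta B_\alpha g .
\]

Insert this in \eqref{eq:imag}. Setting $t=0$ in all factors other than $\phi(t)$ changes the integral by $O(k^5\varepsilon)$, and $\int\phi\,dt$ is a positive constant. Write $dv_\lambda=\varrho(s,t)\,ds\,dt$ and integrate by parts in $s$. We obtain
\begin{equation}\label{eq:R}
\int_L\vartheta^2\,(Rg)\,\overline g\,\varrho\,ds\equiv0,
\qquad R=B_\beta^*B_\alpha-B_\alpha^*B_\beta ,
\end{equation}
where the star denotes the formal adjoint with respect to $v_\lambda$.

Suppose that $R$ has order at most $m$ near $p$, and let $R_m$ be its symbol of order $m$. The measure $\vartheta^2|g|^2\varrho\,ds$ has mass comparable to $k^{-n/2}$ and concentrates at $p$. Dividing \eqref{eq:R} by $k^m$ times this mass gives $R_m(p,i\xi)=0$. By stability, the same holds for all $(p',\xi')$ near $(p,\xi)$. As $R_m$ is polynomial in $\xi'$, it vanishes identically near $p$. By descending induction, $R=0$ near $p$.

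The case $\beta=\emptyset$ gives $B_\alpha^*=B_\alpha$. The general case then gives $[B_\alpha,B_\beta]=0$.
\end{proof}

\subsection{Holomorphic coordinates}

\begin{prop}\label{prop:local}
Near an exposed point, the following hold.
\begin{enumerate}
\item The $c^l_{kj}$ are real functions of $t$ alone, and the system
\begin{equation}\label{eq:system}
\frac{\partial u_l}{\partial t_k}+\sum_jc^l_{kj}u_j=0
\end{equation}
is completely integrable. For its real solutions $u$, the vector fields $Y_u=i\sum_ju_j(F)Z_j$ are holomorphic and commute, and their real parts span the tangent spaces of the level sets.
\item There are holomorphic coordinates $w=x+iy$ in which $F$ depends only on $y$.
\item If $n=1$ and $\lambda\ne0$, then $\partial/\partial x$ is a Killing field of the hyperbolic metric.
\end{enumerate}
\end{prop}
\begin{proof}
The first-order part of $[B_j,B_k]=0$ is $[X_j,X_k]=0$. By \eqref{eq:c}, this means $c^l_{kj}=c^l_{jk}$. Conjugating \eqref{eq:c} gives $\overline{c^l_{kj}}=c^l_{jk}$, so the coefficients are real. Lemma~\ref{lem:key} also gives $[B_m,C_{kj}]=0$, whose first-order part is $X_mc^l_{kj}=0$. Thus $c^l_{kj}$ depends only on $t$.

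The commuting operators $\operatorname{ad}\overline Z_k$ act on the fields $\sum u_j(F)X_j$ by the left side of \eqref{eq:system}. This proves integrability. For a solution $u$, every $[\overline Z_k,Y_u]$ has type $(0,1)$, so $Y_u$ is holomorphic. The symmetry of $c^l_{kj}$ gives $[Y_u,Y_v]=0$, and $2\re Y_u=i\sum u_jX_j$. This proves the first assertion. For the second, choose coordinates in which a basis of the fields $Y_u$ is $\partial/\partial w_1,\dots,\partial/\partial w_n$.

Let $n=1$. Composing $F$ with a diffeomorphism of $\bR$ preserves the hypotheses, so we may assume $F=y$ near the point. Then $Z=2i\partial_w$, $X=2i\partial_x$ and $c=0$. The density of $v_\lambda$ in the coordinate $w$ is $\varrho=c_\lambda(1-|z|^2)^\lambda|dz/dw|^2$. Hence $C_{11}$ is multiplication by
\[
4\partial_w\partial_{\overline w}\log\varrho=-4\lambda\,\frac{|dz/dw|^2}{(1-|z|^2)^2}.
\]
The relation $[B_1,C_{11}]=0$ says that this function does not depend on $x$.
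\end{proof}

\section{The unit ball}\label{sec:ball}

Let $n\ge2$. A symbol algebra is \emph{rich} if it contains the components of a map $F\colon\bB^n\to\bR^n$ that extends smoothly to a neighborhood of some $\zeta\in\partial\bB^n$, has rank $n$ at $\zeta$, and satisfies one of the following conditions:
\begin{enumerate}
\item[(A)] $F$ is real-analytic in $\bB^n$;
\item[(B)] $F$ is smooth on $\overline{\bB^n}$ and its level sets in $\bB^n$ are connected.
\end{enumerate}
For every maximal abelian group $G$, the algebra $L^\infty(\bB^n)^G$ satisfies (A). Indeed, one can take $F_j=\arctan e^{-2y_j}$ when $x_j$ is periodic, and $F_j=\arctan y_j$ otherwise.

\subsection{Behavior at the boundary}

\begin{lem}\label{lem:boundary}
Let $F$ be commuting, smooth near $\zeta\in\partial\bB^n$, and of rank $n$ at $\zeta$. Then \eqref{eq:real} holds at $\zeta$, and near $\zeta$ the sphere is a union of level sets of $F$.
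\end{lem}
\begin{proof}
We use the standard scaling method. Pass to $D_n$, with $\zeta=0$ and $F(0)=0$. The Fourier transform in $\re z_n$ represents the Bergman space as a direct integral over $\xi>0$ of the Fock spaces on $\bC^{n-1}$ with weights $e^{-2\xi|z'|^2}$. Write the linear part of a real linear combination $f$ of $F_1,\dots,F_n$ as
\[
\ell_f(z')+\alpha_f\re z_n+\beta_f\im z_n,\qquad \ell_f(z')=2\re\langle z',c_f\rangle .
\]
The dilations $\delta_\tau(z)=(\tau z',\tau^2z_n)$ are automorphisms, and $\exp(i\tau^{-1}f\circ\delta_\tau)\to e^{i\ell_f}$ pointwise as $\tau\to0$. Passing to strong limits, we see that the operators $T_{\exp(i\ell_f)}$ commute. On each Fock space they are nonzero multiples of Weyl operators. Those belonging to $f$ and $f'$ commute up to the factor $\exp(\pm i\im\langle c_f,c_{f'}\rangle/\xi)$. Hence $\im\langle c_f,c_{f'}\rangle=0$. The vectors $c_f$ therefore form a totally real subspace of $\bC^{n-1}$, of dimension at most $n-1$.

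Suppose next that $c_f=0$. We claim that $\alpha_f=0$. If not, we may assume $\alpha_f<0$. The functions $\exp(i\tau^{-2}f\circ\delta_\tau)$ converge to
\[
a=\exp i\bigl(\alpha_f\re z_n+\beta_f\im z_n+Q(z')\bigr),
\]
where $Q$ is a real quadratic form. The same limiting argument shows that $T_a$ is normal. But $T_a$ shifts the variable $\xi>0$ by $\alpha_f$. So every vector with bounded support in $\xi$ is annihilated by a power of $T_a$. Normality gives $T_a=0$, which is impossible because $a\ne0$.

The differentials $df(0)$ form a space of dimension $n$. It follows that this space contains $d\im z_n$ and that the vectors $c_f$ span $\bC^{n-1}$ over $\bC$. Thus \eqref{eq:real} holds, and the level set through $\zeta$ is tangent to the sphere at $\zeta$. The same applies at all nearby boundary points. Hence the flows of vector fields tangent to the level sets preserve the sphere.
\end{proof}

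\begin{prop}\label{prop:group}
Under the hypotheses of Lemma~\ref{lem:boundary}, there is a maximal abelian group $G$ whose Lie algebra $\mathfrak g$ spans the tangent spaces of the level sets of $F$ at all points of $\overline{\bB^n}$ near $\zeta$.
\end{prop}
\begin{proof}
Put $h(z)=\langle z,\zeta\rangle$. On the closed ball, $\re h\le1-|z-\zeta|^2/2$. The level set through $\zeta$ lies locally in the sphere, so (E1) and (E2) hold at $\zeta$. By the stability argument, every point of $\bB^n$ near $\zeta$ is exposed.

In coordinates $(s,t)$ near $\zeta$, the ball is defined by one smooth inequality in $t$, and the $c^l_{kj}$ are smooth up to the boundary. The solutions of the linear system \eqref{eq:system} therefore extend smoothly to the boundary and remain independent there. Proposition~\ref{prop:local} gives $n$ commuting holomorphic vector fields on a one-sided neighborhood of $\zeta$. They are smooth up to the sphere, and their real parts are tangent to it.

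We now use Alexander's theorem \cite{Al}; see also \cite[Section 15.3]{Ru}. For $n\ge2$, a biholomorphism between connected one-sided neighborhoods of boundary points of $\bB^n$, smooth up to the sphere and mapping sphere to sphere, is the restriction of an automorphism. This applies to the local flows of the real parts of our fields. They thus generate a connected abelian group of automorphisms of dimension $n$, which is necessarily maximal.
\end{proof}

\subsection{Passing to measurable symbols}

An invariant real-analytic map need not separate the orbits of $G$, so we need a variant of Lemma~\ref{lem:band}.

\begin{prop}\label{prop:max}
Let $F=F(y)$ be a Borel map that is injective on $V\cap\cY$, where $V$ is a ball centered at a point $y_0\in\partial\cY$. If $a\in L^\infty$ and $T_a$ commutes with all $T_{\phi\circ F}$, then $a=a(y)$.
\end{prop}
\begin{proof}
By strict convexity, there is a narrow closed circular cone $\Gamma$ around the inner normal at $y_0$ such that
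\[
\xi\cdot(y-y_0)\ge c|\xi||y-y_0|,\qquad \xi\in\Gamma,\quad y\in\cY\setminus V .
\]
Fix a symmetric compact set $\Lambda\subset\widehat\bG\setminus\{0\}$, and put $\Gamma_R=\{\xi\in\Gamma\colon|\xi|\ge R\}$. We claim that, for large $R$,
\begin{equation}\label{eq:sep}
F_*\nu_\xi\ne F_*\nu_{\xi+\eta},\qquad \xi\in\Gamma_R,\quad\eta\in\Lambda .
\end{equation}
Both $\nu_\xi$ and $\nu_{\xi+\eta}$ give mass $O(e^{-c'|\xi|})$ to $\cY\setminus V$. Since $F$ is injective on $V\cap\cY$, equality in \eqref{eq:sep} would imply
\[
\int\Bigl|1-\frac{N(\xi)}{N(\xi+\eta)}e^{-2\eta\cdot y}\Bigr|\,d\nu_\xi
=\|\nu_\xi-\nu_{\xi+\eta}\|=O(e^{-c'|\xi|}).
\]
On the other hand, near the minimum point of $\xi\cdot y$ on $\overline\cY$ there is a ball in $\cY$, of radius independent of $\xi$, on which the density of $\nu_\xi$ is at least a constant times $e^{-c'|\xi|/2}$. The Lebesgue integral of $|1-Ce^{-2\eta\cdot y}|$ over such a ball is bounded below, uniformly in $C>0$ and $\eta\in\Lambda$. This proves \eqref{eq:sep}.

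Let $b$ be the convolution of $a$, in the variable $x$, with an integrable function whose Fourier transform is supported in $\Lambda$. Then $T_b$ commutes with all $T_{\phi\circ F}$. It maps functions with spectrum in a compact set $\Delta$ to functions with spectrum in $\Delta+\Lambda$.

Let $\xi\in\Gamma_R\cap\widehat\bG$. By \eqref{eq:gamma}, \eqref{eq:sep} and continuity, there are a compact neighborhood $\Delta$ of $\xi$ and a finite tuple $\gamma$ of multipliers $\gamma_{\phi\circ F}$ with $\gamma(\Delta)\cap\gamma(\Delta+\Lambda)=\emptyset$. As $T_b$ commutes with the joint spectral projections of this tuple, it annihilates the functions with spectrum in $\Delta$. Hence $T_bg=0$ whenever $g$ has compact spectrum in $\Gamma_R$.

Fix such a $g\ne0$. For $\xi\in\Gamma\cap\widehat\bG$, the function $e^{i\xi\cdot w}$ is bounded on $\bG+i\cY$, and $e^{i\xi\cdot w}g$ again has compact spectrum in $\Gamma_R$. So the finite measure $b|g|^2r^\lambda dx\,dy$ annihilates all products $e^{i\xi\cdot w}\overline{e^{i\xi'\cdot w}}$ with $\xi,\xi'\in\Gamma\cap\widehat\bG$. These span a self-adjoint unital algebra of bounded continuous functions that separates points. By the monotone class theorem, $b=0$. Since $\Lambda$ was arbitrary, the Fourier transform of $a$ in $x$ is supported at $0$. As $a$ is bounded, it does not depend on $x$.
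\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:ball}
Let $n\ge2$ and let $\cS$ be a rich symbol algebra on $\bB^n$. The following are equivalent.
\begin{enumerate}
\item $\cT_\lambda(\cS)$ is commutative for some $\lambda>-1$.
\item $\cS\subset L^\infty(\bB^n)^G$ for a maximal abelian group $G$.
\item $\cT_\lambda(\cS)$ is commutative for every $\lambda>-1$.
\end{enumerate}
Under condition {\rm(B)}, the group $G$ is conjugate to $\bT^n$.
\end{thm}
\begin{proof}
By \eqref{eq:gamma}, we only need to show that the first statement implies the second. Let $G$ be given by Proposition~\ref{prop:group}.

Assume (A). The identity $\mathfrak gF=0$ holds on an open set, hence on all of $\bB^n$. So $F=F(y)$. After moving $\zeta$ slightly, the coordinates $w$ extend across $\zeta$. Since $F$ has rank $n$, it is injective near the corresponding point of $\partial\cY$. Proposition~\ref{prop:max} now applies to every $a\in\cS$.

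Assume (B). Consider the boundary points where $F$ has rank $n$, and let $O$ be the component of this set containing $\zeta$. Proposition~\ref{prop:group} gives a Lie algebra at each point of $O$. These Lie algebras coincide. Indeed, a holomorphic field whose real part is tangent to the level sets has real, hence locally constant, coefficients in a frame of fields $Y_u$.

Let $\zeta'\in O$ and let $(g_\tau)$ be a one-parameter subgroup of $G$. As long as $g_\tau\zeta'$ stays in $O$, we have $d(F\circ g_\tau)=dF$ at $\zeta'$. By continuity the rank cannot drop in finite time. Thus $O$ is $G$-invariant and $F$ is constant on the orbits in $O$.

In the noncompact models, the generic boundary orbits all accumulate at the point at infinity of $D_n$. By continuity $F$ would then be constant on $O$, where it has rank $n-1\ge1$. So $G$ is a torus. The interior orbits near the compact orbit $G\zeta$ are open and closed in their level sets, hence are whole level sets. Therefore $\cS$ contains all invariant symbols supported in some nonempty invariant open set, and Lemma~\ref{lem:band} completes the proof.
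\end{proof}

\section{The unit disk}\label{sec:disk}

We call a bounded continuous function $f\colon\bD\to\bR$ \emph{regular} if there is a nonempty open interval $I\subset f(\bD)$ such that, with $U=f^{-1}(I)$:
\begin{itemize}
\item $f$ is smooth and has no critical points in $U$;
\item the level sets $f^{-1}(t)$, $t\in I$, are connected;
\item the closure of $U$ does not contain all of $\bT$.
\end{itemize}
A symbol algebra on $\bD$ is \emph{rich} if it contains a regular function. By Sard's theorem, every nonconstant real $f\in C^\infty(\overline\bD)$ with connected level sets in $\bD$ is regular. The explicit descriptions below show that every $\cS_{p,q}$ is rich.

When $\lambda=0$, we regard the elements of $\cA^2(\bD)$ as square integrable holomorphic $1$-forms, so that the norm is conformally invariant.

\subsection{Confocal conics}

Explicitly,
\[
d_p(z)=2\operatorname{artanh}\Bigl|\frac{z-p}{1-\overline pz}\Bigr|\quad(p\in\bD),
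\qquad
d_p(z)=\log\frac{|p-z|^2}{1-|z|^2}\quad(p\in\bT).
\]
If $p=q$, the level sets of $d_p+d_q$ are circles or horocycles. If $p\ne q$ both lie in $\bT$, move them to $0$ and $\infty$ in the upper half-plane. Then $d_p+d_q=-2\log\sin\arg z$ up to a constant. In these three cases $\cS_{p,q}$ is the algebra of symbols invariant under a one-parameter group, and all such algebras arise in this way.

In the remaining cases, an automorphism brings the foci to $p=0$ and $q\in(0,1]$. For every $p$, the derivative $\partial d_p/\partial z$ has modulus $(1-|z|^2)^{-1}$ and is a positive multiple of $1/((z-p)(1-\overline pz))$. If $|\alpha|=|\beta|$, then $(\alpha+\beta)^2$ is a nonnegative multiple of $\alpha\beta$. So, off the geodesic from $p$ to $q$, the level curves of $d_p+d_q$ are the curves along which $dz^2/Q_{p,q}(z)<0$, where
\[
Q_{p,q}(z)=(z-p)(1-\overline pz)(z-q)(1-\overline qz).
\]

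Let $\operatorname{sn}$ be the Jacobi function of modulus $q$, with quarter periods $K$ and $K'$. For $q=1$ this means $\operatorname{sn}=\tanh$, $K=\infty$ and $K'=\pi/2$. Put $\bG=\bR/4K\bZ$, or $\bG=\bR$ if $q=1$. The function
\begin{equation}\label{eq:sn}
z=q\operatorname{sn}^2(w/2)
\end{equation}
maps $\Sigma=\bG+i(-K',K')$ onto $\bD$ and identifies exactly the points $w$ and $-w$; see \cite[Chapter VI]{Ne} for the mapping properties of $\operatorname{sn}$. It satisfies $(dz/dw)^2=-Q_{0,q}(z)$. Hence the conics are the images of horizontal lines, and $\cS_{0,q}$ consists of the bounded functions of $|y|$.

\begin{prop}\label{prop:conics}
Let $0<q\le1$. Then $\cT_0(\cS_{0,q})$ is commutative. The operators with symbols $b(|y|)$ are simultaneously unitarily equivalent to multiplication by
\begin{equation}\label{eq:cosh}
\gamma_b(\xi)=\frac{2\xi}{\sinh 2K'\xi}\int_0^{K'}b(y)\cosh(2\xi y)\,dy
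\end{equation}
on $L^2(\widehat\bG\cap(0,\infty))$. If $a\in L^\infty(\bD)$ and $T_a$ commutes with $T_b$ for all such $b$ supported in a fixed open interval, then $a\in\cS_{0,q}$.
\end{prop}
\begin{proof}
Pulling back by \eqref{eq:sn} identifies $\cA^2(\bD)$ with the forms $g(w)\,dw$, where $g\in\cA^2(\Sigma)$ is odd. Plancherel's theorem in $x$ gives \eqref{eq:cosh}.

For $b$ supported in a fixed interval, the functions $\gamma_b$ separate the positive $\xi$. Hence $T_a$ commutes with all multipliers, in particular with $g\mapsto g(\cdot+\tau)+g(\cdot-\tau)$ for real $\tau$. Lift $a$ to an even function on $\Sigma$ and extend it by zero to $\bG+i\bR$. Put $\psi(w)=\cos(\pi w/2K)$ if $q<1$, and $\psi(w)=w^2$ if $q=1$. For $\alpha$ near $1$, the function $g_\alpha=\psi'e^{-\alpha\psi}$ is odd, and it decreases rapidly on $\Sigma$ when $q=1$. Differentiating twice at $\tau=0$ gives
\[
0=\int a\,\bigl(g_\alpha''\,\overline{g_\beta}-g_\alpha\overline{g_\beta''}\bigr)\,dx\,dy
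=-i\int a\,\partial_x\partial_y\bigl(g_\alpha\overline{g_\beta}\bigr)\,dx\,dy .
\]
Let $\Theta$ be the push-forward under $\psi$ of the distribution $e^{-2\re\psi}|\psi'|^2\partial_x\partial_ya$. Taking $\alpha=1+\eta$ and $\beta=1-\eta$ with small $\eta\in\bC$, we see that the Fourier transform of $\Theta$ vanishes near the origin. It is real-analytic, because $|\psi|\le\re\psi+C$ on $\Sigma$. Hence $\Theta=0$.

The distribution $\partial_x\partial_ya$ is even, and $\psi$ identifies only $w$ and $-w$. So $\partial_x\partial_ya=0$ for $y>0$. Since $a=0$ for $y>K'$, it follows that $\partial_xa=0$ for $y>0$.
\end{proof}

The two foci are the ends of the degenerate conic $y=0$, so they are determined by the algebra. In particular, $\cS_{0,q}$ is not invariant under any one-parameter group, and different values of $q$ give algebras that are not related by an automorphism.

\subsection{The band of level curves}

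Let $f$ be regular and commuting. Each level curve in $U$ is a Jordan curve or a properly embedded line. It divides $\bD$ into the two components $\{f<t\}$ and $\{f>t\}$. Choose a small disk $N$, centered on $\bT$, that misses $\overline U$. After changing the sign of $f$ if necessary, $f\le\inf I$ on $N\cap\bD$.

\begin{lem}\label{lem:exposed}
Every point of $U$ is exposed.
\end{lem}
\begin{proof}
Let $p\in L=f^{-1}(t)$, and consider the compact set $E=L\cup(\overline U\cap\bT)$. The region $\{f<t\}$ meets $N$, so it lies in the unbounded component of $\bC\setminus E$. Choose $p'$ in this region, on the normal to $L$ at $p$ and close to $p$. On $E$, the real part of $(p-p')/(z-p')$ attains its maximum only at $p$, and the maximum is nondegenerate along $L$. By Runge's theorem and a small linear correction, some polynomial has the same properties. Any sequence with $f(z_j)\to t$ accumulates only on $E$, which gives (E2).
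\end{proof}

\begin{lem}\label{lem:strip}
Let $\lambda=0$. After shrinking $I$ and composing $f$ with an increasing function, there is a biholomorphism $w=x+iy$ of $U$ onto $\bG+iI$ with $f=y$ on $U$. Here $\bG$ is $\bR$ or $\bR/2\pi\bZ$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:exposed} and Proposition~\ref{prop:local}, $f$ is locally a function of a harmonic function. Thus $\Delta f/|\nabla f|^2$ is constant on each level curve, and after reparametrization $f=y$ is harmonic in $U$. Put $dw=2i\,\partial y$. If one level curve is closed, so are the nearby ones, and the assertion follows after rescaling.

Otherwise, shrink $I$ and flow along $\partial/\partial x$ from a short arc orthogonal to the level curves. This identifies $U$ with a domain $W\subset\bR+iI$ whose horizontal sections are intervals. Suppose that one section, say at $y=0$, omits a half-line $J$.

Choose nonzero $a,b\ge0$ in $C_c(I)$, supported in $y<-\epsilon$ and $y>\epsilon$ respectively, and regard them as symbols. Commutativity says that $aT_b1-bT_a1$ is orthogonal to $\cA^2(\bD)$. By Weyl's lemma, this orthogonal complement consists of the derivatives $\partial v/\partial z$ with $v$ in the Sobolev space $H^1_0(\bD)$. So
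\[
aT_b1-bT_a1=\partial v/\partial z,\qquad v\in H_0^1(\bD).
\]

Let $v_j\in C_c^\infty(\bD)$ converge to $v$ in $H^1$. Transfer $v_j$ to $W\cap\{|y|<\epsilon\}$ and extend it by zero to the full strip $|y|<\epsilon$. The extensions are smooth, because $\{|f|\le\epsilon\}$ is closed in $\bD$, and they vanish on $J$. Their gradients converge in $L^2$ by conformal invariance. By Poincar\'e's inequality, they converge locally in $H^1$ to a function with zero trace on $J$. This limit is antiholomorphic, since $\partial v/\partial z=0$ on $\{|f|<\epsilon\}$. It therefore vanishes, and $v=0$ on $\{|f|<\epsilon\}$.

It follows that $v_-=v\mathbf 1_{\{f<0\}}$ belongs to $H^1(\bD)$. As $|v_-|\le|v|$, it belongs to $H^1_0(\bD)$. Then $aT_b1=\partial v_-/\partial z$, so $T_aT_b1=0$. This is impossible, because $T_a$ and $T_b$ are injective.
\end{proof}

\subsection{Fourier multipliers}

We keep the setting of Lemma~\ref{lem:strip} and assume $0\in I$. Put $L=\{f=0\}$ and $\Omega=\{f>0\}$. On $U$, each $g\in\cA^2(\bD)$ has the form
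\[
g=\Bigl(\int_{\widehat\bG}\widehat g(\xi)e^{i\xi w}d\xi\Bigr)dw .
\]
The map $g\mapsto\widehat g$ is bounded and injective into $L^2(\widehat\bG)$.

Let $\cM$ be a maximal abelian von Neumann algebra containing all $T_{\phi\circ f}$. It has a self-adjoint generator $A$ and a cyclic vector $g_0$. Put $u=\widehat g_0$ and $\Xi=\{u\ne0\}$.

\begin{lem}\label{lem:mult}
Every $\widehat g$ vanishes off $\Xi$. There is a real Borel function $\chi$ on $\Xi$ such that
\[
\widehat{\varphi(A)g}=(\varphi\circ\chi)\,\widehat g
\]
for all bounded Borel $\varphi$. Moreover, $\widehat g/u$ agrees almost everywhere on $\Xi$ with a Borel function of $\chi$.
\end{lem}
\begin{proof}
For $a\in C_c(I)$, the number $\langle T_ag,g\rangle$ is a constant multiple of $\iint a(y)|\widehat g(\xi)|^2e^{-2\xi y}d\xi\,dy$. It does not change when $g$ is replaced by $mg$ with $m\in\cM$ unitary. Uniqueness of the Laplace transform gives $|\widehat{mg}|=|\widehat g|$. The unitaries span $\cM$ and $g_0$ is cyclic, so the first assertion follows.

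Polarization gives $\widehat{mg}=(\widehat{mg_0}/u)\,\widehat g$. Thus $\cM$ acts by multipliers, through a $*$-homomorphism into $L^\infty(\Xi)$. Let $\chi$ be the image of $A$. The stated formula holds for polynomials $\varphi$ and passes to bounded pointwise limits. The last assertion follows from cyclicity.
\end{proof}

The next proposition says that $\cM$ can fail to distinguish two frequencies only when they are opposite.

\begin{prop}\label{prop:dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[\rm(i)] The variable $\xi$ is almost everywhere a Borel function of $\chi(\xi)$.
\item[\rm(ii)] The modulus $|\xi|$ is almost everywhere a Borel function of $\chi(\xi)$, and $dw$ has no meromorphic continuation from $U\cap\Omega$ to $\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: bounded holomorphic functions on $\Omega$.}
The domain $\Omega$ is simply connected. The unbounded component of $\bC\setminus\overline\Omega$ contains $\{f<0\}$ and the exterior of $\bD$, so its boundary is all of $\partial\Omega$. For such a domain, polynomials are dense in $\cA^2(\Omega)$ by the theorem of Farrell and Markushevich \cite[Chapter I, \S3]{Ga}. For $g\in\cA^2(\Omega)$ we define $\widehat g$ using $U\cap\Omega$. This map is continuous into $L^2_{\mathrm{loc}}$, so $\widehat g/u$ is again a function of $\chi$.

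Let $s\colon\Omega\to\bD$ be a Riemann map. It extends analytically across $L$ and embeds $L$ in $\bT$. The forms $s^kds$, $k\ge0$, span a dense subspace of $\cA^2(\Omega)$. Since $s^{k+1}$ is bounded, we may let $y\downarrow0$ in the sense of tempered distributions to get
\[
\widehat{s^kds}(\xi)=\frac1{2\pi}\int_Le^{-i\xi x}s^kds .
\]
Put $e_\xi=e^{-i\xi w}/u(\xi)$. There is then a Borel set $\Xi_0\subset\Xi$ of full measure on which the sequence $\bigl(\int_Le_\xi s^kds\bigr)_{k\ge0}$ is nonzero and depends only on $\chi(\xi)$.

If $\chi$ is injective on $\Xi_0$, then (i) holds. Assume from now on that it is not. Let $\xi_1\ne\xi_2$ be any points of $\Xi_0$ with $\chi(\xi_1)=\chi(\xi_2)$, and put
\[
E=e_{\xi_1}-e_{\xi_2}.
\]
Transfer $E|_L$ to $\bT$ by $s$ and extend it by zero. Its negative Fourier coefficients vanish. Hence $E$ continues to a bounded holomorphic function on $\Omega$, and $s(L)$ has full measure in $\bT$. By Cauchy's theorem, no single $e_\xi$ with $\xi\in\Xi_0$ has such a continuation. In particular, $0\notin\Xi_0$.

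\emph{Step 2: $dw$ does not continue meromorphically to $\Omega$.}
Otherwise $dE/dw$, and therefore $e_{\xi_1}$ and $e_{\xi_2}$, would be meromorphic on $\Omega$. The function $\xi_2\log|e_{\xi_1}|-\xi_1\log|e_{\xi_2}|$ is constant near $L$, hence throughout $\Omega$. By Step 1, $|e_{\xi_1}|\to\infty$ along some sequence. As $E$ is bounded, $\log|e_{\xi_1}|-\log|e_{\xi_2}|\to0$ along that sequence. This forces $\xi_1=\xi_2$, a contradiction.

\emph{Step 3: the fibers of $\chi$ in $\Xi_0$ have at most two points.}
Given three points $\xi_j$ in a fiber, choose $c_j$, not all zero, with $\sum c_j=\sum c_j\xi_j=0$. Put $H=\sum c_je_{\xi_j}$. By Step 1, both $H$ and $dH/dw\not\equiv0$ continue holomorphically to $\Omega$. Then $dw=dH/(dH/dw)$ is meromorphic there, contrary to Step 2.

\emph{Step 4: the two points are opposite.}
Let $\mu=\chi_*(|u|^2d\xi)$. Disintegrate $|u|^2d\xi=\int\pi_t\,d\mu(t)$, with $\pi_t$ carried by $\Xi_0\cap\chi^{-1}(t)$. On $U$ we have
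\[
\varphi(A)g_0=\int\varphi(t)\,\theta_t\,d\mu(t),
\qquad
\theta_t=\Bigl(\int\frac{e^{i\xi w}}{\overline{u(\xi)}}\,d\pi_t(\xi)\Bigr)dw .
\]
Almost every $\theta_t$ continues holomorphically to $\bD$. To see this, let $\epsilon_k=\sqrt{k+1}\,z^kdz$ be the standard orthonormal basis. By Lemma~\ref{lem:mult}, the spectral measure of $A$ is absolutely continuous with respect to $\mu$. So $\langle\varphi(A)g_0,\epsilon_k\rangle=\int\varphi\,a_k\,d\mu$, with $\|a_k\|_{L^1(\mu)}\le\|g_0\|$. For almost every $t$, the series $\sum a_k(t)\epsilon_k$ converges locally uniformly in $\bD$. Comparing the two representations on a countable dense subset of $U$ shows that it equals $\theta_t$ there.

Take such a $t$, and suppose that $\pi_t$ has two atoms $\xi_1,\xi_2$. A primitive of $\theta_t$ is
\[
E_1=\alpha_1e^{i\xi_1w}+\alpha_2e^{i\xi_2w},\qquad\alpha_1\alpha_2\ne0,
\]
and it continues holomorphically to $\bD$. With $E$ as in Step 1, a direct computation gives
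\[
EE_1=c_1+R,\qquad E\,dE_1-E_1\,dE=\bigl(c_2+i(\xi_1+\xi_2)R\bigr)\,dw .
\]
Here $c_1,c_2$ are constants, and $R$ is a nonzero linear combination of $e^{\pm i(\xi_1-\xi_2)w}$. The first identity shows that $R$ is holomorphic on $\Omega$. If $\xi_1+\xi_2\ne0$, the second makes $dw$ meromorphic on $\Omega$. By Step 2, we conclude that $\xi_2=-\xi_1$. Thus $|\xi|$ is constant on the support of almost every $\pi_t$, which proves (ii).
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:disk}
Let $\cS$ be a rich symbol algebra on $\bD$.
\begin{enumerate}
\item Let $\lambda>-1$, $\lambda\ne0$. Then $\cT_\lambda(\cS)$ is commutative if and only if all symbols in $\cS$ are invariant under a common one-parameter group of automorphisms.
\item The algebra $\cT_0(\cS)$ is commutative if and only if $\cS\subset\cS_{p,q}$ for some $p,q\in\overline\bD$.
\end{enumerate}
\end{thm}
\begin{proof}
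Sufficiency follows from \eqref{eq:gamma} and Proposition~\ref{prop:conics}. For necessity, let $f\in\cS$ be regular.

Suppose first that near each point of $U$ some nonvanishing Killing field is tangent to the level curves. Local Killing fields extend to $\bD$. Two such fields have a real holomorphic ratio where both are tangent, so they are proportional. Since $U$ is connected, one field serves on all of $U$. The level curves are connected and closed in $\bD$, so they are its orbits. Lemma~\ref{lem:band} then shows that all of $\cS$ is invariant under its flow. By Lemma~\ref{lem:exposed} and Proposition~\ref{prop:local}, this situation always occurs when $\lambda\ne0$. The first assertion is proved.

Let $\lambda=0$, and take the coordinate $w$ from Lemma~\ref{lem:strip}. Writing $\dot z=dz/dw$, the reproducing kernel is
\[
\cK(w,w')=\frac{\dot z(w)\overline{\dot z(w')}}{\bigl(1-z(w)\overline{z(w')}\bigr)^2}.
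\]
In case (i) of Proposition~\ref{prop:dichotomy}, the multiplier $e^{i\tau\xi}$ comes from a unitary operator in $\cM$. So $\cK(w,w)$ is invariant under real translations. This function is the density of the hyperbolic metric. Hence $\partial/\partial x$ is a Killing field, and the preceding paragraph applies.

In case (ii), the multiplier $\cos\tau\xi$ comes from a self-adjoint operator. Therefore
\[
\cK(w+\tau,w')+\cK(w-\tau,w')=\cK(w,w'+\tau)+\cK(w,w'-\tau),
\]
and so $\partial_w^2\cK=\partial_{\overline{w'}}^2\cK$. Regard $Q=\dot z^2$ as a function of $z\in U$, and put $\eta=\overline{z(w')}$. For a function $g$ of $z$ we have
\[
\partial_w^2(\dot zg)=\dot z\bigl(Qg''+\tfrac32Q'g'+\tfrac12Q''g\bigr).
\]
Thus the equation for $\cK$ says that
\[
6\eta^2Q(z)+3\eta(1-z\eta)Q'(z)+\tfrac12(1-z\eta)^2Q''(z)
\]
is unchanged when $z$ and $\eta$ are interchanged and $Q$ is replaced by $\eta\mapsto\overline{Q(\overline\eta)}$. This expression is therefore a polynomial of degree at most two in each variable. Setting $\eta=0$ shows that $Q$ is a polynomial of degree at most four. Setting $\eta=1/z$ gives
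\[
Q(z)=z^4\,\overline{Q(1/\overline z)} .
\]
So the four zeros of $Q$, counting infinity, are symmetric with respect to $\bT$.

Since $dw=dz/\sqrt Q$ is not meromorphic on $\Omega$, the polynomial $Q$ has a zero $p\in\Omega$ of odd order. By symmetry, this zero is simple. We claim that the two zeros other than $p$ and $1/\overline p$ are not distinct points of $\bT$. If they were, $|Q|^{-1}$ would be integrable over $\bD$. Then $U$ would have finite area in the coordinate $w$, and $L$ would be a closed curve. On $L$ the function $Q$ has the single-valued square root $\dot z$, so $L$ would enclose an even number of zeros. But it encloses only $p$.

It follows that $Q=cQ_{p,q}$, with $q\in\overline\bD\setminus\{p\}$ and $c$ real. After an automorphism, $p=0$ and $0<q\le1$. If $c>0$, the level curves in $U$ are images of vertical segments under \eqref{eq:sn}. These reach $\bT$ after a finite length in the metric $|dw|$, contrary to Lemma~\ref{lem:strip}. Hence $c<0$, and the level curves in $U$ are conics with foci $p,q$. The last assertion of Proposition~\ref{prop:conics} gives $\cS\subset\cS_{p,q}$.
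\end{proof}

\subsection{A final example}

Let $p=0$ and $q=1$. Then \eqref{eq:sn} reads $z=\tanh^2(w/2)$, and
\[
e^{-(d_0+d_1)/2}=\frac{1-|z|}{|1-z|}=\cos y .
\]
The confocal parabolas are thus the boundaries of the Stolz regions
\[
\Gamma_\theta=\{z\in\bD\colon |1-z|\cos\theta<1-|z|\},\qquad 0<\theta<\pi/2 .
\]
By \eqref{eq:cosh}, a single unitary operator from $\cA^2(\bD)$ onto $L^2(0,\infty)$ transforms each $T_{\mathbf 1_{\Gamma_\theta}}$ into multiplication by
\[
\frac{\sinh2\theta\xi}{\sinh\pi\xi}.
\]
These operators commute, and $T_{\mathbf 1_{\Gamma_\theta}}$ has simple, absolutely continuous spectrum $[0,2\theta/\pi]$. By Theorem~\ref{thm:disk}, the same family of symbols fails to give commuting operators on $\cA^2_\lambda(\bD)$ for every $\lambda\ne0$.

\begin{thebibliography}{99}

\bibitem{Al} H. Alexander, \emph{Holomorphic mappings from the ball and polydisc}, Math. Ann. 209 (1974), 249--256.

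\bibitem{DOQ} M. Dawson, G. \'Olafsson and R. Quiroga-Barranco, \emph{Commuting Toeplitz operators on bounded symmetric domains and multiplicity-free restrictions of holomorphic discrete series}, J. Funct. Anal. 268 (2015), 1711--1732.

\bibitem{Ga} D. Gaier, \emph{Lectures on Complex Approximation}, Birkh\"auser, 1987.

\bibitem{GQV} S. Grudsky, R. Quiroga-Barranco and N. Vasilevski, \emph{Commutative $C^*$-algebras of Toeplitz operators and quantization on the unit disk}, J. Funct. Anal. 234 (2006), 1--44.

\bibitem{Ne} Z. Nehari, \emph{Conformal Mapping}, McGraw-Hill, 1952.

\bibitem{ORWZ} M. A. del Olmo, M. A. Rodr\'iguez, P. Winternitz and H. Zassenhaus, \emph{Maximal abelian subalgebras of pseudounitary Lie algebras}, Linear Algebra Appl. 135 (1990), 79--151.

\bibitem{Q} R. Quiroga-Barranco, \emph{Commutative algebras of Toeplitz operators and Lagrangian foliations}, arXiv:1201.2143.

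\bibitem{QS} R. Quiroga-Barranco and A. S\'anchez-Nungaray, \emph{Moment maps of Abelian groups and commuting Toeplitz operators acting on the unit ball}, arXiv:2009.12448.

\bibitem{QV1} R. Quiroga-Barranco and N. Vasilevski, \emph{Commutative $C^*$-algebras of Toeplitz operators on the unit ball, I}, Integral Equations Operator Theory 59 (2007), 379--419.

\bibitem{QV2} R. Quiroga-Barranco and N. Vasilevski, \emph{Commutative $C^*$-algebras of Toeplitz operators on the unit ball, II}, Integral Equations Operator Theory 60 (2008), 89--132.

\bibitem{RR} M. A. Rodriguez Rodriguez, \emph{A localization framework for $\bT^m$-invariant Toeplitz algebras: applications to Gelfand theory}, arXiv:2609.12368.

\bibitem{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\bC^n$}, Springer, 1980.

\bibitem{Sz} G. Szeg\H o, \emph{A problem concerning orthogonal polynomials}, Trans. Amer. Math. Soc. 37 (1935), 196--206.

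\bibitem{V} N. Vasilevski, \emph{Commutative Algebras of Toeplitz Operators on the Bergman Space}, Birkh\"auser, 2008.

\bibitem{W} J. L. Walsh, \emph{Note on the orthogonality of Tchebycheff polynomials on confocal ellipses}, Bull. Amer. Math. Soc. 40 (1934), 84--88.

\end{thebibliography}

\end{document}
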